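# Particle-Time Duality in the Kicked Ising Chain: The Dual Spectrum Beyond Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traces of the propagator of the kicked Ising chain at time $T$ are power sums of the eigenvalues of a non-unitary dual operator for $T$ spins. In the integrable regimes these eigenvalues are known in closed form. We determine their algebraic structure in the non-integrable regime, for every prime $T\ge13$. The characteristic polynomial factorizes only according to translation and reflection symmetry, and its Galois group is the product of the full symmetric groups of the sectors. For almost all couplings this fixes every degeneracy, excludes a solution by radicals, and shows that different eigenvalues have different moduli. The same theorem proves non-resonance of the quasi-energies of rings of prime length.

## 1. Introduction

The spectrum of a many-body propagator is encoded in the traces of its powers, but the size of the Hilbert space puts these traces out of direct reach for long chains. Exchanging the roles of space and time offers a way around this at short times. Following work on coupled cat maps [1], Akila, Waltner, Gutkin and Guhr [2] expressed the traces of the kicked Ising chain (KIC) through a dual operator $\tilde U_T$ of dimension $2^T$. They diagonalized it in the free-fermion regime, where the eigenvalues are products of square-root expressions and lie, highly degenerate, on concentric circles. The non-integrable regime was explored numerically. Applications to long chains [3] rest on the dual eigenvalues of largest modulus. For a recent review see [4].

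Later exact results concern mainly the self-dual point with random longitudinal fields. There Bertini, Kos and Prosen [5] proved that, for odd $T$, only combinations of translations and reflections commute with the whole family of dual operators. Higher moments were studied in [6], and deviations from self-duality in [7]. These results do not describe the eigenvalues of a single dual operator. It is thus natural to ask how much of the structure found in [2] survives when integrability is broken in the homogeneous chain.

Here we show that, for prime $T\ge13$ and almost all parameters, only the structure imposed by the lattice symmetries survives. Within each symmetry sector, analytic continuation in the couplings permutes the dual eigenvalues in every possible way, and it does so independently in different sectors.

Since $\tilde U_T$ is a transfer matrix of the square-lattice Ising model in a field, this is also a statement about that model. Irreducibility of characteristic polynomials has been observed at small widths for the related hard-square model [8], and unsolvability by radicals has been found for short Heisenberg chains [9]. Recent results on the differential transcendence of the Ising free energy [10] concern the infinite lattice. Keating, Linden and Wells [11] proved generic non-degeneracy for a twelve-parameter family of Hamiltonians on rings of prime length, using a coupling that breaks reflection symmetry. To our knowledge, neither irreducibility nor the Galois group was known for the periodic Ising transfer matrix in a field at infinitely many widths.

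The proof works at weak Ising coupling, where the chain is close to an XXZ ring. Levels whose magnon numbers differ by $r$ cross when the kick angle is near $\pi/r$. We calculate the leading coupling between them and show that the resulting branch points generate all permutations. The view of levels as sheets of one function goes back to Bender and Wu [12]. The use of cyclotomic independence at prime length follows [11], and the normal form is of the type used for prethermalization [13]. No computer calculation is involved.

Section 2 defines the model, and section 3 recalls the duality and its symmetry sectors. The main result and its consequences are given in section 4. Section 5 contains the proof and section 6 the conclusion. Three technical calculations are carried out in the appendices.

## 2. Kicked Spin Chain Model

On a ring of $N$ spins the Floquet operator of the KIC [14] is

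$$U_N=\exp\Big(-iJ\sum_j\sigma^z_j\sigma^z_{j+1}\Big)\exp\Big(-i\sum_j\mathbf b\cdot\boldsymbol\sigma_j\Big),\qquad \mathbf b=b\,(\sin\varphi,0,\cos\varphi). \tag{1}$$

The kick of one spin has diagonal elements $\alpha,\alpha'=\cos b\mp i\cos\varphi\sin b$ and off-diagonal element $\beta=-i\sin\varphi\sin b$. We introduce the weights

$$\xi=x^2=\frac{\beta^2}{\alpha\alpha'},\qquad \eta=y^2,\quad y=e^{2iJ},\qquad z=\frac{\alpha'}{\alpha},\qquad g=e^{-iJ}\alpha . \tag{2}$$

From $\alpha\alpha'-\beta^2=1$ one finds $\alpha^{-2}=z(1-\xi)$. Hence $g^4$ is rational in $\xi,\eta,z$, and $e^{iJ},e^{ib},e^{i\varphi}$ are obtained from these three weights by repeated square roots.

We call real parameters $(J,b,\varphi)$ *generic* if $e^{iJ},e^{ib},e^{i\varphi}$ are algebraically independent over $\mathbb Q$. Then $\xi,\eta,z$ are algebraically independent as well. Almost all parameters are generic. By the Lindemann–Weierstrass theorem, so is any triple of real algebraic numbers that is linearly independent over $\mathbb Q$, for instance $(0.7,\ 0.9\sqrt2,\ \sqrt3/2)$.

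## 3. Duality Relation and Symmetry Sectors

For a configuration $\sigma$ of $n$ spins on a ring, let $w(\sigma)$ count its domain walls and $m(\sigma)$ its down spins. Let $\operatorname{dist}(\sigma,\sigma')$ be the number of sites at which two configurations differ. Define

$$A_n(x,y,z)_{\sigma\sigma'}=x^{\operatorname{dist}(\sigma,\sigma')}\,y^{w(\sigma)}\,z^{m(\sigma)} . \tag{3}$$

A diagonal change of basis, the same on every site, turns $U_N$ into $g^NA_N(x,y,z)$. Both $\operatorname{Tr}A_N(x,y,z)^T$ and $\operatorname{Tr}A_T(y,x,z)^N$ equal the same Ising partition function on an $N\times T$ torus. This is the duality relation of [2],

$$\operatorname{Tr}U_N^T=\operatorname{Tr}\tilde U_T^N,\qquad \tilde U_T=g^TA_T(y,x,z). \tag{4}$$

The operator (4) has the same spectrum as the dual operator of [2], since the traces of all their powers agree.

From now on $n$ is an odd prime and $\zeta=e^{2\pi i/n}$. The matrix $A_n$ commutes with translations and with the reflection $R$. The momentum sectors $k$ and $-k$, with translation eigenvalues $\zeta^{\pm k}$, are exchanged by $R$. The sector of zero momentum splits into the sectors $\pm$ with $R=\pm1$. Therefore

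$$\det(\lambda-A_n)=P_+(\lambda)\,P_-(\lambda)\prod_{k=1}^{(n-1)/2}P_k(\lambda)^2 . \tag{5}$$

All translation orbits have length $n$, except those of the two uniform configurations. Each reflection fixes $2^{(n+1)/2}$ configurations, so this is also the trace of $R$ at zero momentum. The degrees are thus

$$d_k=d=\frac{2^n-2}{n},\qquad d_\pm=\frac d2+1\pm2^{(n-1)/2}. \tag{6}$$

We write $\rho$ for any of the sectors $+,-,1,\dots,(n-1)/2$.

The number $w$ is even, and conjugation with $\prod_j\sigma_j^z$ reverses the sign of $x$. Hence $P_\rho=P_\rho(\lambda;\xi,\eta,z)$ is a polynomial in the weights. Its coefficients are real algebraic numbers, because the sectors $k$ and $-k$ have the same polynomial. Passing to the dual operator exchanges $\xi$ and $\eta$.

## 4. Spectrum of the Dual Operator

**Theorem.** *Let $n\ge13$ be prime. The polynomial $P_+P_-P_1\cdots P_{(n-1)/2}$ has no repeated root. Its Galois group over $\mathbb C(\xi,\eta,z)$ is the product of symmetric groups*

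$$G=\mathfrak S_{d_+}\times\mathfrak S_{d_-}\times(\mathfrak S_d)^{(n-1)/2}. \tag{7}$$

*In particular, (5) is the factorization into irreducible polynomials.*

The group cannot shrink when the constants are restricted to algebraic numbers. For generic parameters, (7) is therefore also the Galois group of the numerical eigenvalues over $F=\overline{\mathbb Q}(\xi,\eta,z)\subset\mathbb C$. In the following consequences the parameters are generic and $T=n\ge13$ is prime. The different eigenvalues of $\tilde U_T$ are denoted by $g^T\lambda_i$.

**(i) Degeneracies.** The operator $\tilde U_T$ is diagonalizable. It has $d+2$ simple and $(T-1)d/2$ double eigenvalues, all of them non-zero. The shortest linear recurrence in $N$ with constant coefficients obeyed by $\operatorname{Tr}U_N^T$ therefore has order

$$\frac{T+1}{T}\,(2^{T-1}-1)+2 . \tag{8}$$

For $T=13$ the degrees (6) are $630$, $380$ and $252$, and the order is $4412$.

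**(ii) Absence of a closed form.** The groups in (7) are not solvable. Thus no eigenvalue can be expressed by radicals in $e^{iJ},e^{ib},e^{i\varphi}$.

**(iii) Absence of a product structure.** *If $\prod_i\lambda_i^{\ell_i}\in F$ with integers $\ell_i$, then $\ell_i$ depends only on the sector of $\lambda_i$.*

Indeed, transposing two roots of one sector gives $(\lambda_i/\lambda_j)^{\ell_i-\ell_j}=1$. If $\ell_i\ne\ell_j$, the ratio is a root of unity and is fixed by $G$. Transposing $\lambda_j$ with a third root then shows that two roots coincide, which is false. The sector determinants thus account for all multiplicative relations, in contrast to the product formula of [2].

**(iv) Separation of the moduli.** *Different eigenvalues have different absolute values.* Each of the circles $|\lambda|=\text{const}$ carries at most one of them, and

$$\operatorname{Tr}U_N^T=a\,\tilde\lambda_{\max}^N\big(1+O(\theta^N)\big),\qquad a\in\{1,2\},\quad\theta<1 . \tag{9}$$

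To prove this, suppose that two different roots, from sectors $\rho$ and $\rho'$, have the same modulus. Form

$$Q(t)=\prod(t-\lambda_i/\lambda_j),\qquad Q'(t)=\prod(t-\bar\lambda_j/\bar\lambda_i),$$

where the products run over all pairs of different roots with $\lambda_i$ in $\rho$ and $\lambda_j$ in $\rho'$. Since $\xi$ is real and $|\eta|=|z|=1$, the $\bar\lambda_i$ are the eigenvalues of $A_T(1/y,x,1/z)$. Both polynomials therefore have coefficients in $F$, and by assumption they share a root. The group $G$ is transitive on the pairs, so $Q$ divides a power of $Q'$.

This is an identity between rational functions of the weights, in which we may let $y\to0$. Then $A_T(y,x,z)$ becomes diagonal with entries $x^wz^m$. Every sector contains different values of $m$, so some root of $Q$ tends to $x^{w-w'}z^{m-m'}$ with $m\neq m'$. On the other hand, $y^TA_T(1/y,x,1/z)$ tends to a diagonal matrix times the global spin flip, and the square of this limit has entries $x^{2w}z^{-T}$. All roots of $Q'$ thus tend to numbers $\pm x^{w-w'}$. As $z$ is a free variable, this is a contradiction.

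**(v) Quasi-energies.** For prime $N\ge13$ the theorem applies equally to $U_N$. Its only degeneracy is that between $k$ and $-k$. By (iii) and $g^4\in F$, an integer relation modulo $2\pi$ between its different quasi-energies has constant coefficients on each sector. Consequently, two sums of $s<d_-$ quasi-energies agree modulo $2\pi$ only if they consist of the same terms. This is the no-resonance condition commonly assumed in the theory of equilibration [15], here up to an order of about $2^{N-1}/N$.

## 5. Exchange of Eigenvalues at Resonances

Until the end of the proof, $G$ denotes the actual Galois group, acting on the disjoint union of the root sets of the $P_\rho$. We construct its elements by analytic continuation along closed paths.

### 5.1 Weak coupling

We rotate all spins so that the kick becomes diagonal. In terms of the new Pauli matrices, $\sigma^z_j=\cos\varphi\,Z_j+\sin\varphi\,X_j$. Let $M=\sum_j(1-Z_j)/2$ be the magnon number, and let $\sigma_j^+$ create a magnon. With $\gamma=-iJ$, $\omega=2ib$ and $q=e^\omega$ we have

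$$U_n=e^{-n\omega/2}V,\qquad V=e^{\gamma H}e^{\omega M},\qquad H=\sum_j\sigma^z_j\sigma^z_{j+1}. \tag{10}$$

We first fix $\varphi$, then a sufficiently small $J>0$, and let $\omega$ vary in the rectangle

$$\Omega=\{\,|\operatorname{Re}\omega|\le1,\ \ 1/n\le\operatorname{Im}\omega\le3\,\}.$$

The functions $\alpha,\alpha'$ vanish only for negative real $q$, so the weights are holomorphic on $\Omega$. The eigenvalues of $V$ are the roots of the $P_\rho$ times a non-vanishing holomorphic factor. Hence a closed path in $\Omega$, along which the eigenvalues within each sector stay different, defines an element of $G$.

The part of $H$ that conserves $M$ is the XXZ Hamiltonian

$$H_0=\sin^2\varphi\sum_j\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\Delta Z_jZ_{j+1}\big),\qquad\Delta=\cot^2\varphi . \tag{11}$$

For $S\subset\mathbb Z_n$ we put $p_S=\sum_{a\in S}\zeta^a$ and $\mu_j(S)=\sum_{a\in S}a^j \bmod n$. We need three facts, proved in the corresponding appendices.

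**(A) Levels.** For small $\Delta>0$, the common eigenvectors $|S\rangle$ of $H_0$ and $M$ are labelled as follows:

- in sector $k$, by the sets $S$ with $\mu_1(S)=k$;
- in sector $+$, by the pairs $\{S,-S\}$ with $\mu_1(S)=0$;
- in sector $-$, by those of these pairs for which $S\neq-S$.

The *size* $m=|S|$ is the eigenvalue of $M$. Levels of equal size in one sector have different energies. Vectors and energies are analytic at $\Delta=0$, and

$$E_S=\sin^2\varphi\,\big(e_S+\Delta f_S+O(\Delta^2)\big),\quad e_S=(-1)^{m-1}(p_S+\bar p_S),\quad f_S=\frac{(n-2m)^2-4|p_S|^2}{n}. \tag{12}$$

The sizes range from $1$ to $n-1$ in sector $k$, from $0$ to $n$ in sector $+$, and from $3$ to $n-3$ in sector $-$.

**(B) Normal form.** Uniformly on $\Omega$, a similarity transformation that preserves the sectors brings $V$ to the form $(1+\gamma H_0+O(J^2))e^{\omega M}$. For $3\le r\le n-2$ and $\omega$ near $2\pi i/r$, it can be chosen such that the result is

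$$V'=V_0+\gamma^{r-1}\big(c_rO_r+c_r'O_r^\dagger\big)e^{\omega M}+O(J^r),\qquad O_r=\sum_j\sigma_j^+\sigma^+_{j+1}\cdots\sigma_{j+r-1}^+ . \tag{13}$$

Here $V_0=(1+\gamma H_0+O(J^2))e^{\omega M}$ commutes with $M$, and $c_r\ne0$ at $\omega=2\pi i/r$.

**(C) Couplings.** Consider two levels of one sector whose sizes differ by an odd number $r$ with $3\le r\le n-2$. We call them *coupled* if $\langle S'|O_r|S\rangle\neq0$ at $\Delta=0$. A set is called *cubic* if $\mu_1=0$ and $\mu_3\neq0$.

1. In sector $k$ all such pairs are coupled. In sector $+$ they are coupled if $S=-S$ or $S'=-S'$.
2. In sector $-$ they are coupled if both sets are cubic. All levels of sizes $3,4,n-4,n-3$ in this sector are cubic.
3. In sector $-$, every level of even size $\ge6$ is coupled to a level of size $3$. Every level of odd size $\le n-6$ is coupled to a level of size $n-3$.

For two levels of different sizes $m,m'$ in one sector, we define the *slope*

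$$\tau(S,S')=\frac{E_{S'}-E_S}{m'-m}.$$

We fix $\Delta>0$ so small that (A) holds and all couplings in (C) remain non-zero. We also require that two slopes agree only if the corresponding quotients of the $e_S$ agree and those of the $f_S$ agree. These are finitely many conditions, each valid for all small $\Delta>0$.

### 5.2 Level crossings

The slope determines the sum of the sizes. To see this, take the field trace from $\mathbb Q(\zeta)$ to $\mathbb Q$. By Parseval's identity the trace of $|p_S|^2$ is $m(n-m)$, so that of $f_S$ is $(n-2m)^2-n$. Hence

$$\operatorname{tr}_{\mathbb Q(\zeta)/\mathbb Q}\ \frac{f_{S'}-f_S}{m'-m}=-4\,(n-m-m'). \tag{14}$$

Pairs with equal slopes therefore have equal $m+m'$. In particular, a level has at most one partner with a given slope, because the size and the energy of that partner are fixed.

By (B), $V$ is similar to $\operatorname{diag}(\nu_S)+O(J^2)$ with $\nu_S=\exp(m\omega+\gamma E_S)$. Two of these numbers in one sector coincide only at the crossing points

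$$\omega=\frac{2\pi i\ell}{m'-m}-\gamma\,\tau(S,S'),\qquad\ell\in\mathbb Z, \tag{15}$$

which lie on the imaginary axis. There is a constant $\kappa>0$ such that, for small $J$, different crossing points of all sectors are more than $3\kappa J$ apart. We surround each by a disc of radius $\kappa J$. No disc meets the boundary of $\Omega$.

Outside the discs, the $\nu_S$ of one sector are separated by at least a constant times $J$. By Gershgorin's theorem there is exactly one eigenvalue within $O(J^2)$ of each of them. Thus each $P_\rho$ has simple roots. Moreover, the eigenvalues carry the labels $S$ consistently on the connected complement of the discs, where we choose our base point.

**Lemma.** *Let $S,S'$ be coupled, with sizes $m$ and $m'=m+r$. Then $G$ contains an element that exchanges $S$ and $S'$. Apart from this, it can only exchange pairs of levels of a common sector that have the same slope and whose sizes differ by a multiple of $r$.*

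*Proof.* Consider the disc centred at $2\pi i/r-\gamma\tau(S,S')$. The pairs that cross at its centre are those named in the lemma, and by (14) they are disjoint. Throughout the disc, the two eigenvalues of such a pair are separated from the rest of their sector by a constant times $J$. A loop inside the disc therefore preserves each pair and fixes all other levels.

The function $D(\omega)=(\lambda_S-\lambda_{S'})^2$, formed from the two eigenvalues of $V$, is holomorphic in the disc. On the boundary it equals $(\nu_S-\nu_{S'})^2(1+O(J))$. By Rouché's theorem it has two zeros, counted with multiplicity. It suffices to show that they are different, since a small loop around a simple zero exchanges $S$ and $S'$.

The identity $V(-\bar\omega)=(V(\omega)^\dagger)^{-1}$ shows that the zeros are symmetric about the imaginary axis. A double zero would have to lie on this axis. There $V$ is unitary, so $V'$ would have a two-dimensional eigenspace for the double eigenvalue $\lambda$.

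Since $V'=\operatorname{diag}(\nu)+O(J^2)$, unit vectors in this eigenspace have components $O(J)$ along all levels other than $S,S'$. By (A), $V_0$ has a left eigenvector $\langle\chi|=\langle S'|+O(J)$. Choose a unit vector $\psi$ in the eigenspace with $\langle\chi|\psi\rangle=0$. Up to a phase, $\psi=|S\rangle+O(J)$. Then (13) gives

$$0=\langle\chi|V'-\lambda|\psi\rangle=\langle\chi|V'-V_0|\psi\rangle=\gamma^{r-1}q^m\big(c_r\langle S'|O_r|S\rangle+O(J)\big). \tag{16}$$

The right-hand side is non-zero for small $J$, a contradiction. ∎

Any further pair exchanged in the lemma has size sum $m+m'$, which is odd. Its size difference is therefore an odd multiple of $r$. Its sizes are either $(m,m')$, or at most $m-r$ and at least $m'+r$.

### 5.3 A single sector

We call a coupled pair a *link* if its sizes occur in the following table.

| Sector | Sizes $(m,m')$ |
|---|---|
| $k$ and $+$ | $(1,\text{ even}\ge4)$, $\ (\text{odd}\le n-4,\ n-1)$, $\ (2,5)$, $\ (n-5,\,n-2)$ |
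| $+$ only | $(0,3)$, $\ (n-3,\,n)$ |
| $-$ | $(3,\text{ even}\ge6)$, $\ (\text{odd}\le n-6,\ n-3)$, $\ (4,7)$, $\ (n-7,\,n-4)$ |

In every entry, $m-r$ or $m'+r$ lies outside the range of sizes of the sector. Within its own sector, the permutation belonging to a link therefore moves only levels of sizes $m$ and $m'$.

The links connect all levels of a sector. In the sectors $k$ and $+$, every pair with the listed sizes is coupled by (C1), since zero-sum sets with at most two elements or two holes are symmetric. Connectedness is then read off from the table.

In sector $-$, all pairs of sizes $(3,n-3)$ are linked by (C2). By (C3), every level of even size $\ge6$ or odd size $\le n-6$ is attached to them. The levels of size $4$ are linked to the cubic set $\{1,2,-3,\pm4,\pm5\}$, and those of size $n-4$ to its complement. These two sets are already attached because $n\ge13$.

Let $G_\rho$ be the image of $G$ in $\mathfrak S_{d_\rho}$. Put $m_0=3$ in sector $-$ and $m_0=1$ otherwise. Take the lowest level $S_0$ of size $m_0$ and the highest level $S_0'$ of size $n-m_0$. They are linked, and no other pair of these sizes in the sector has the same slope. Hence $G_\rho$ contains the transposition $(S_0\,S_0')$.

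Call two levels equivalent if they are equal or if their transposition lies in $G_\rho$. This is an equivalence relation whose classes are permuted by $G_\rho$. Let $B$ be the class of $S_0$ and $S_0'$.

The permutation of a link with sizes other than $(m_0,n-m_0)$ fixes $S_0$ or $S_0'$, and so maps $B$ to itself. Now $S_0$ is linked to a level of size $4$ if $m_0=1$, and to the cubic set $\{1,2,-3,0,\pm4\}$ if $m_0=3$. Thus $B$ contains levels of three different sizes. Consequently the permutation of *every* link fixes an element of $B$ and preserves $B$. By connectedness, $B$ is the whole sector, and

$$G_\rho=\mathfrak S_{d_\rho}. \tag{17}$$

### 5.4 Independence of the sectors

For a link of sizes $(0,3)$, any simultaneously exchanged pair has size sum $3$ and a size difference divisible by $3$. It therefore contains the empty set, which occurs only in sector $+$. We obtain a transposition in sector $+$ that acts trivially on all other sectors.

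Next take a link $(\{k\},S')$ of sizes $(1,4)$ in sector $k$. Any simultaneously exchanged pair also has sizes $(1,4)$, say $(\{k'\},S'')$ with $\mu_1(S'')=k'$.

We use that the only rational relation among the $n$-th roots of unity is that their sum vanishes. Two multisets of residues of equal size and with equal $\sum\zeta^a$ therefore coincide. By (12), equality of the slopes then has two consequences:

- The multiset $\{\pm k\}\cup S'\cup(-S')$ equals the corresponding one for $(k',S'')$.
- The multisets of differences of two elements of $S'$ and of $S''$ are equal.

Summing squares modulo $n$, we find that

$$2k^2+2\mu_2(S')\qquad\text{and}\qquad 8\mu_2(S')-2k^2$$

take the same values for both pairs. Four times the first minus the second is $10k^2$, so $k'=\pm k$. The two pairs lie in the same sector and hence coincide. We obtain a transposition in sector $k$ that acts trivially elsewhere.

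By (17), the conjugates of these transpositions generate the full factors of (7) for the sectors $+$ and $k$. Multiplying by their elements, and using (17) for sector $-$, we obtain the last factor as well. This proves (7). Roots of different $P_\rho$ cannot coincide, since $G$ can move one while fixing the other. The theorem is proved.

## 6. Conclusion

For prime $T\ge13$ we have determined the factorization, the degeneracies and the Galois group of the dual spectrum of the generic kicked Ising chain. The product formula and the degenerate circles of the free-fermion regime disappear completely. After the lattice symmetries are removed, the eigenvalues of each sector are the branches of a single algebraic function with the largest possible monodromy. The approximation of traces by one leading dual eigenvalue is asymptotically exact, and the recurrence in particle direction cannot be shortened.

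The result has definite limits. It does not cover special parameter sets such as the self-dual line, and it gives no lower bound on the gap $1-\theta$ in (9). It also leaves composite $T$ open. There, vanishing sums of roots of unity produce additional degeneracies in (12), which would have to be resolved at higher order.

## Appendix A. Levels of the XXZ Ring

We work with $H_0/\sin^2\varphi$. At $\Delta=0$ the Jordan–Wigner transformation [16] yields the eigenvectors with amplitudes

$$n^{-m/2}\det\big(u_a^{\,j_l}\big)_{a\in S,\ l=1,\dots,m},\qquad u_a=(-1)^{m-1}\zeta^a, \tag{A.1}$$

for magnons at $1\le j_1<\dots<j_m\le n$. Their energy is $e_S$ and their momentum is $\mu_1(S)$. By Wick's theorem, the expected number of adjacent magnon pairs is $(m^2-|p_S|^2)/n$. The expectation value of $\sum_jZ_jZ_{j+1}$ is therefore $f_S$.

Reflection maps the state $S$ to the state $-S$, up to a phase. There are $2^{(n+1)/2}$ symmetric sets, and this equals the trace of $R$ at zero momentum. All of them therefore have $R=+1$. Every other zero-sum pair $\{S,-S\}$ contributes one vector $(1\pm R)|S\rangle$ to each of the sectors $\pm$. This gives the labels in (A).

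Suppose that $S\ne S_1$ have equal size and $e_S=e_{S_1}$. By the property of roots of unity used in section 5.4, $S\cup(-S)=S_1\cup(-S_1)$ as multisets. So $S_1$ arises from $S$ by reversing the signs of some elements whose negatives are not in $S$. Reversing one or two such elements changes the momentum. The operator $\sum_jZ_jZ_{j+1}$ conserves momentum and changes at most two fermion modes. It is therefore diagonal within each degenerate eigenspace, and (12) follows by first-order perturbation theory.

If also $f_S=f_{S_1}$, then $p_{S_1}$ has the same real part and modulus as $p_S$. It equals $p_S$ or $\bar p_S$, so $S_1=\pm S$. Within one sector and size, all degeneracies are thus lifted at first order. By analytic perturbation theory [17], the eigenvectors are analytic and tend to the vectors above as $\Delta\to0$.

## Appendix B. Normal Form at a Resonance

For $1\le j\le r-1$, let $\mathcal L_j$ be the space of translation invariant sums of operators that act on $j+1$ consecutive sites. Then $H\in\mathcal L_1$ and $[\mathcal L_i,\mathcal L_j]\subset\mathcal L_{i+j}$. We say that $K$ has charge $\ell$ if $[M,K]=\ell K$. In $\mathcal L_j$ one has $|\ell|\le j+1$, and the extreme charges occur only for multiples of $O_{j+1}$ and $O_{j+1}^\dagger$.

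We calculate modulo $\gamma^r$ with operators of the form $\exp(\sum_i\gamma^iK_i)\,e^{\omega M}$, $K_i\in\mathcal L_i$. Let $Y\in\mathcal L_j$ have charge $\ell$. By the Baker–Campbell–Hausdorff formula, conjugation with $\exp(\gamma^jY)$ preserves this form. It leaves $K_1,\dots,K_{j-1}$ unchanged and adds $(q^\ell-1)Y$ to $K_j$. A component of charge $\ell$ can thus be removed whenever $q^\ell\ne1$, and this respects translation and reflection symmetry.

On $\Omega$ we have $q\neq\pm1$, so the step $j=1$ gives the first claim of (B). Near $\omega=2\pi i/r$ we continue up to $j=r-1$. Only charge $0$ remains, together with charges $\pm r$ at the last order. We obtain $W=1+O(J)$, holomorphic in $\omega$, with

$$W^{-1}e^{\gamma H}\big(e^{\omega M}We^{-\omega M}\big)=\exp\Big(\sum_{j=1}^{r-1}\gamma^jK_j+\gamma^{r-1}(c_rO_r+c_r'O_r^\dagger)\Big) \tag{B.1}$$

modulo $\gamma^r$. Here $[K_j,M]=0$ and $K_1=H_0$. This is (13).

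It remains to calculate $c_r$. Expand $K\in\mathcal L_j$ in strings of $1,Z,\sigma^+,\sigma^-$. For $s,t\in\{Z,\sigma^+\}$, let $\hat K_{st}$ be the coefficient of the string $s\,\sigma^+\cdots\sigma^+t$ of length $j+1$.

In a commutator, such a string of maximal length arises only from two strings of the same type that overlap in one site. At that site $[s,t]=\epsilon_{st}\sigma^+$. In the basis $e_Z,e_+$ we define

$$\epsilon=\begin{pmatrix}0&-2\\2&0\end{pmatrix},\qquad \Phi(\gamma^jK)=\gamma^j\hat K\epsilon .$$

The overlap rule says that $\Phi$ is a Lie algebra homomorphism into $2\times2$ matrices modulo $\gamma^r$. Since $r\le n-2$, no string closes around the ring.

Conjugation with $e^{\omega M}$ maps $\hat K$ to $q^{j-1}\Lambda\hat K\Lambda$, where $\Lambda=\operatorname{diag}(1,q)$. Because $\Lambda\epsilon\Lambda=q\epsilon$, it acts on the image of $\Phi$ by $\gamma\to q\gamma$ and conjugation with $\Lambda$.

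With $v=(\cos\varphi,\sin\varphi)^{\mathsf T}$ we have $\Phi(\gamma H)=\gamma vv^{\mathsf T}\epsilon$, whose square vanishes. On the right of (B.1), only the $ZZ$ term of $H_0$ and the operator $O_r$ have non-zero images. The first annihilates $e_Z$, while $\hat O_r\epsilon\, e_Z=2e_+$.

Let $\psi(\gamma)=\sum_j\gamma^j\psi_j$ be the image of $W$ applied to $e_Z$, so that $\psi_0=e_Z$. Then (B.1) becomes

$$(1+\gamma vv^{\mathsf T}\epsilon)\,\Lambda\,\psi(q\gamma)=\psi(\gamma)+2c_r\gamma^{r-1}e_+\pmod{\gamma^r}.$$

Put $a_j=q^jv^{\mathsf T}\epsilon\Lambda\psi_j$. Comparing coefficients gives

$$(q^j\Lambda-1)\psi_j=-a_{j-1}v+2c_r\delta_{j,r-1}e_+ .$$

Thus $a_0=2\sin\varphi$, and for $1\le j\le r-2$

$$a_j=-a_{j-1}\sin2\varphi\,\Big(\frac{q^j}{q^j-1}-\frac{q^{j+1}}{q^{j+1}-1}\Big).$$

For $j=r-1$ and $q^r=1$, the $e_+$ component yields $2c_r=a_{r-2}\sin\varphi$. At $q=e^{2\pi i/r}$ we conclude that

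$$c_r=\sin^2\varphi\prod_{j=1}^{r-2}\frac{q^j(1-q)\sin2\varphi}{(q^j-1)(q^{j+1}-1)}, \tag{B.2}$$

which is non-zero for $0<\varphi<\pi/2$.

## Appendix C. Matrix Elements Between the Levels

Consider two states (A.1) of equal momentum, with sizes $m$ and $m+r$ and odd $r$. Denote their variables by $u_a$ and $u'_{a'}$. By translation invariance,

$$\langle S'|O_r|S\rangle=n\,\langle S'|\sigma^+_1\cdots\sigma_r^+|S\rangle .$$

The sum over the $m$ remaining positions may be extended to the whole ring, because the additional terms vanish. The Cauchy–Binet formula then gives a single determinant with rows $a'\in S'$. Its columns are $(\bar u'_{a'})^j$ for $j=1,\dots,r$, and, for $a\in S$,

$$\sum_{j=1}^n(\bar u'_{a'}u_a)^j=\frac{2\,\bar u'_{a'}}{\bar u_a-\bar u'_{a'}} .$$

Here we used $(\bar u'_{a'}u_a)^n=-1$, which holds because $r$ is odd. This is a Cauchy–Vandermonde determinant, and therefore

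$$|\langle S'|O_r|S\rangle|=2^mn^{1-m-r/2}\,\frac{\mathcal V(S)\,\mathcal V(S')}{C(S,S')},\qquad C(S,S')=\prod_{a\in S,\ a'\in S'}|\zeta^a+\zeta^{a'}| . \tag{C.1}$$

The factor $\mathcal V(S)=\mathcal V(-S)$ is the modulus of the Vandermonde determinant of the $\zeta^a$, $a\in S$. The expression (C.1) never vanishes.

In the sectors $\pm$ the coupling is proportional to $\langle S'|O_r(1\pm R)|S\rangle$. Since $R$ commutes with $O_r$, this proves (C1). In sector $-$, two levels are coupled whenever

$$C(S,S')\ne C(-S,S'). \tag{C.2}$$

*Proof of (C2).* Modulo $n$, the $n$-th cyclotomic polynomial is $(X-1)^{n-1}$. Hence $\zeta\mapsto e^t$, with the truncated exponential series, defines a ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_n[t]/(t^7)$. It maps each factor $|\zeta^a+\zeta^{a'}|^2$ to $4\cosh^2((a-a')t/2)$. We use the expansion

$$\log\cosh^2(t/2)=\frac{t^2}4-\frac{t^4}{96}+\frac{t^6}{1440}\pmod{t^7}.$$

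In the logarithm of $C(S,S')^2/C(-S,S')^2$, only products of odd power sums of $S$ and $S'$ survive. Since $\mu_1(S)=\mu_1(S')=0$, the result is

$$-\tfrac1{36}\,\mu_3(S)\,\mu_3(S')\,t^6 .$$

For cubic sets this is non-zero, which implies (C.2).

A zero-sum triple has $\mu_3=3a_1a_2a_3$. A zero-sum quadruple has $\mu_3=-3(a_1+a_2)(a_1+a_3)(a_2+a_3)$. In both cases $\mu_3$ vanishes only for symmetric sets. Taking the complement reverses the signs of $\mu_1$ and $\mu_3$, which covers the sizes $n-3$ and $n-4$.

*Proof of (C3).* Let $S\neq-S$. We claim that some zero-sum triple $Y$ satisfies $C(Y,S)\neq C(-Y,S)$.

Suppose not, and put $h(a)=\log C(\{a\},S)-\log C(\{-a\},S)$. This function is odd, and $h(a)+h(a')+h(-a-a')=0$ whenever the three arguments are different. Choose $a\neq0$ with maximal $|h(a)|$, and sum this expression over all $a'\in\mathbb Z_n$. The sum equals $n\,h(a)$. Only three values of $a'$ can contribute, so $n|h(a)|\le9|h(a)|$. Hence $h=0$.

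The identity

$$\prod_{a'\in\mathbb Z_n}|\zeta^a+\zeta^{a'}|=2 \tag{C.3}$$

shows that $h$ also vanishes for the complement of $S$. We may therefore assume $|S|\le(n-1)/2$. The trigonometric polynomial $L(t)=\prod_{a\in S}|e^{it}+\zeta^a|^2$ has degree at most $(n-1)/2$ and satisfies $L(t)=L(-t)$ at $n$ points of a period. It is thus even, and its zeros give $S=-S$. This contradiction proves the claim.

The triple $Y$ is necessarily asymmetric, so it labels a level of sector $-$. If $|S|\ge6$ is even, (C.2) couples $S$ to $Y$. If $|S|\le n-6$ is odd, (C.2) and (C.3) couple $S$ to the complement of $Y$.
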